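\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The shortest record that separates the mechanisms of noise-induced resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearly periodic signal may be paced by an external force, as in stochastic resonance, or generated by an autonomous noisy system, as in coherence resonance and delayed feedback. We prove that in autonomous systems, including those with degenerate noise or delay, conditional averages and spectral peaks are limited by a single constant $K$, which acts as a maximal coherence time. We then show that one record of length of order $\sqrt K$ tells the two situations apart, without knowledge of the model or of the exact period, and that this order cannot be improved. Consequences for climate records are discussed.
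\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Stochastic resonance (SR) was proposed to explain how a weak orbital forcing could pace the ice ages, and it has since been found in many physical and biological systems~\cite{SR}. Its standard model is the forced double well
\begin{equation}
dx=(x-x^3-A\cos\omega t)\,dt+\sqrt{2D}\,dW ,
\label{SR}
\end{equation}
where $W$ is a Wiener process and $D>0$.

Noise can also produce regular oscillations when nothing periodic acts on the system. Coherence resonance (CR)~\cite{PK} occurs in the excitable FitzHugh--Nagumo model
\begin{equation}
\epsilon\,dx=(x-x^3/3-y)\,dt,\qquad dy=(x+a)\,dt+\sqrt{2D}\,dW .
\label{CR}
\end{equation}
Noise-induced oscillations with delay (ND)~\cite{TP} occur in
\begin{equation}
dx_t=(x_t-x_t^3-Ax_{t-T})\,dt+\sqrt{2D}\,dW_t .
\label{ND}
\end{equation}

Centurelli, Musacchio, Pasmanter and Vulpiani~\cite{CMPV} compared the three models by simulation. Besides differences in the inter-spike histograms, they found that the conditional average and the correlation function $C(\tau)$ keep oscillating in SR and are damped in CR and ND. Accordingly, $\tau_c=\int_0^\infty C^2d\tau$ diverges only in SR. They pointed out that these criteria need a long record, but did not determine how long. This is the main obstacle in practice, since the damping of a very regular oscillator shows only after a very long time.

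The qualitative picture is well understood. Periodic forcing produces spectral lines~\cite{JH}, and Harris-type theorems give mixing for broad classes of autonomous equations~\cite{HMS}. The closest quantitative results come from stochastic thermodynamics. For overdamped Markov dynamics, Koyuk and Seifert~\cite{KS} bounded the rate of change of an average in terms of its variance. Dechant~\cite{Dechant} bounded the stationary spectrum of jump processes and of diffusions with noise of full rank, and asked what holds in the underdamped case. A conjectured bound on the number of coherent oscillations~\cite{OSB} has been derived for limit cycles at weak noise~\cite{weak}, recently also with inertia~\cite{VanVu}, and for Markov dynamics up to a mode-dependent factor~\cite{Gu}. With delay, uncertainty relations are known for observables that are odd under a reversal~\cite{VH}. These results do not limit the coherence of Eq.~(\ref{CR}), which has degenerate noise and no limit cycle in the excitable regime, or that of the non-Markovian Eq.~(\ref{ND}).

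On the statistical side, Dicke~\cite{Dicke} proposed to recognize a hidden clock by the absence of a random walk in the phase. Tests of this kind are calibrated on a postulated model for the event times~\cite{WCS,DAS}. For a Gaussian random walk observed in white noise, it is known that $n$ observations detect a step variance of order $n^{-2}$~\cite{NM}.

Here we answer the question left open in Ref.~\cite{CMPV} directly from the nonlinear dynamics, at any noise intensity. To an autonomous system we attach a constant $K$, its \emph{stiffness}, which limits how long it can stay coherent. Our main result is that the shortest record separating forced signals of unknown period from all autonomous systems of stiffness at most $K$ has a length $L_*$ with
\begin{equation}
C_1\sqrt K\le L_*\le C_2\sqrt K .
\label{main}
\end{equation}
In the same class, the damping of $C(\tau)$ may become visible only at lags of order $K$.

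In Sec.~II we define $K$ and show that it is finite for CR and at most of order $(1+T)^2$ for ND. In Sec.~III we bound the conditional averages and spectra of autonomous systems, with an optimal leading constant for the spectrum, and show that SR violates these bounds for every $A\neq0$. In Sec.~IV we construct the test and prove Eq.~(\ref{main}). Section~V discusses the scope of the results and their meaning for climate data. Throughout, $C$ and $c$ without argument or subscript denote positive constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Changes of clock in autonomous systems}

We consider a signal $u_t=f(X_t)$, possibly complex, where $X_t\in\mathbb R^n$ solves
\begin{equation}
dX_t=\mu_t\,dt+\Gamma\,dW_t,\qquad
\mu_t=BX_t+\Gamma F(X_t)+\Gamma g(X_{t-T}).
\label{gen}
\end{equation}
The eigenvalues of the matrix $B$ have negative real parts, and the constant matrix $\Gamma$ need not have rank $n$. The functions $f,F,g$ are twice continuously differentiable, with derivatives of polynomial growth. The history on $[-T,0]$ is continuous and independent of $W$. We assume that $\sup_{-T\le t\le L}|X_t|$ has finite moments of all orders for each $L$. Neither stationarity nor mixing is assumed.

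If $\Gamma$ is invertible, the term $BX$ is no restriction, because it can be compensated in $F$. This covers Eq.~(\ref{ND}). Equation~(\ref{CR}) becomes, with $z=\dot x$,
\[
dx=z\,dt,\qquad \epsilon\,dz=[(1-x^2)z-x-a]\,dt-\sqrt{2D}\,dW .
\]
It has the form (\ref{gen}) with $B(x,z)=(z,-x-2z)$, and $y$ is a polynomial in $(x,z)$.

An autonomous system has no preferred origin of time, so a small push should make it run slightly fast or slow. To measure this push, call a \emph{rate} any progressively measurable scalar process $w_t$ that vanishes for $t<0$. Put
\[
s_t=\int_0^t w_v\,dv,\qquad \Delta_t=s_t-s_{t-T},\qquad g_t=g(X_{t-T}).
\]
Set $Z_t=0$ for $t\le0$, and for $t>0$ define
\begin{align}
Z_t&=-\int_0^t e^{B(t-v)}\Big[w_v\mu_v\,dv+\tfrac12 w_v\Gamma\,dW_v+\Delta_v\Gamma\,dg_v\Big],
\label{Z}\\
h_t&=-F'(X_t)Z_t-g'(X_{t-T})Z_{t-T}.
\label{h}
\end{align}
The last integral in Eq.~(\ref{Z}) is defined by parts:
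\begin{equation}
\int_0^t e^{B(t-v)}\Delta_v\Gamma\,dg_v
=\int_0^t e^{B(t-v)}(B\Delta_v-\dot\Delta_v)\,\Gamma\,(g_v-g_t)\,dv .
\label{parts}
\end{equation}
As we show below, $h$ is the force that advances the system's clock at rate $w$, and $Z$ is the accompanying distortion of the path. Both are linear in $w$, so complex rates are allowed.

The \emph{stiffness} is the smallest $K\ge1$ such that
\begin{equation}
\av{|h_t|^2}\le K,\qquad \av{|\nabla f(X_t)\cdot Z_t|^2}\le K,\qquad \av{|u_t|^2}\le K
\label{K}
\end{equation}
for all $t\ge0$ and all complex rates with $|w_t|\le\max(1,|u_t|)$. If a system can be written in the form (\ref{gen}) in several ways, any of them may be used.

\begin{lemma}
Let $w$ be a bounded real rate. For small $\lambda>0$ let $\rho(t)=t-\lambda s_t$ and $\Lambda=\rho^{-1}$. There are processes
\[
X^\lambda_r=X_{\Lambda(r)}+\lambda Z^\lambda_r ,
\]
equal to $X$ on any initial interval on which $w=0$, such that $Z^\lambda_r\to Z_r$ in every $L^p$, uniformly for bounded $r$. For every bounded real functional $G$ of the path on $[0,L]$,
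\begin{equation}
\limsup_{\lambda\to0}\frac{|\av{G(X^\lambda)}-\av{G(X)}|}{\lambda}
\le\sqrt{N\,\mathrm{Var}\,G},\qquad N=\int_0^L\av{|h_t|^2}dt .
\label{FR}
\end{equation}
\end{lemma}

The proof draws on three known ideas: a slowly varying symmetry transformation~\cite{MW}, the rescaling of time in fluctuation-response inequalities~\cite{DS,KS,FG}, and a damped auxiliary process combined with Girsanov's theorem~\cite{HMS}. A change of time alone does not work. It alters the noise intensity, which makes the path measures singular, and it alters the delay, on which the drift depends only as smoothly as a Brownian path. The correction $Z$ absorbs both defects.

\emph{Proof.} Each $\Lambda(r)$ is a bounded stopping time. By L\'evy's theorem,
\[
W^\lambda_r=\int_0^{\Lambda(r)}\sqrt{1-\lambda w_v}\,dW_v
\]
is a Wiener process for the time-changed filtration. Let $X^\lambda$ have the same history as $X$ and solve the linear equation
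\begin{equation}
dX^\lambda_r=\big[BX^\lambda_r+\Gamma F(X_{\Lambda(r)})+\Gamma g(X_{\Lambda(r-T)})\big]dr+\Gamma\,dW^\lambda_r .
\label{Xl}
\end{equation}
Apply variation of constants to $X^\lambda_r$ and to $X_{\Lambda(r)}$, and write all integrals in the original time. With $b(X)=BX+\Gamma F(X)$, the difference is
\begin{align*}
\lambda Z^\lambda_r={}&-\int_0^{\Lambda(r)}e^{B(r-\rho(v))}
\Big[\lambda w_v b(X_v)\,dv+\big(1-\sqrt{1-\lambda w_v}\big)\Gamma\,dW_v\Big]\\
&-\int_{-T}^{\Lambda(r)-T}e^{B(r-\rho(v+T))}\,\Gamma g(X_v)\,dv
+\int_{-T}^{\Lambda(r-T)}e^{B(r-T-\rho(v))}\,\Gamma g(X_v)(1-\lambda w_v)\,dv .
\end{align*}
Here $\lambda$ appears only in kernels and in limits of integration, so no derivative of $X$ is needed. Since $[\Lambda(r)-T-\Lambda(r-T)]/\lambda\to\Delta_r$, the second line divided by $\lambda$ tends to
\[
-\Delta_r\Gamma g_r-\int_0^r e^{B(r-v)}(B\Delta_v+w_{v-T})\Gamma g_v\,dv
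=-\int_0^r e^{B(r-v)}\big[w_v\Gamma g_v\,dv+\Delta_v\Gamma\,dg_v\big].
\]
Adding the limit of the first line gives Eq.~(\ref{Z}). The convergence holds in $L^p$, uniformly for bounded $r$, by continuity of the paths, the moment assumption and the Burkholder inequality.

Equation~(\ref{Xl}) says that $X^\lambda$ solves Eq.~(\ref{gen}) with the driving path $W^\lambda+\lambda\int h^\lambda dr$, where
\[
\lambda h^\lambda_r=F(X_{\Lambda(r)})-F(X^\lambda_r)+g(X_{\Lambda(r-T)})-g(X^\lambda_{r-T}).
\]
The process $h^\lambda$ is adapted to the time-changed filtration, and $h^\lambda\to h$ in $L^2$ by the mean value theorem.

We now use a standard consequence of Girsanov's theorem~\cite{Lehec}: for any adapted drift $k$, the relative entropy on $[0,L]$ satisfies
\begin{equation}
H\Big(\mathrm{law\ of\ }W+\textstyle\int k\,dt\;\Big|\;\mathrm{law\ of\ }W\Big)\le\displaystyle\frac12\int_0^L\av{|k_t|^2}dt .
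\label{ent}
\end{equation}
The noise is additive and the drift is locally Lipschitz, so $X$ and $X^\lambda$ are the same measurable function of the history and of their driving paths. Their relative entropy is therefore at most $\lambda^2N/2+o(\lambda^2)$. For real $\kappa$, the variational inequality for the entropy gives
\[
\kappa\lambda\big[\av{G(X^\lambda)}-\av{G}\big]
\le H+\ln\av{e^{\kappa\lambda(G-\av G)}}
\le\frac{\lambda^2}{2}\big(N+\kappa^2\,\mathrm{Var}\,G\big)+o(\lambda^2).
\]
Dividing by $\lambda^2$ and optimizing over $\kappa$ proves Eq.~(\ref{FR}). $\square$

If $G(X^\lambda)$ has an $L^1$ derivative $\dot G$ at $\lambda=0$, Eq.~(\ref{FR}) reads
\begin{equation}
|\langle\dot G\rangle|\le\sqrt{N\,\mathrm{Var}\,G}.
\label{FR2}
\end{equation}
This extends to unbounded $G$ by applying it to $R\tanh(G/R)$ and letting $R\to\infty$.

We shall use it for Fourier integrals $\Phi=\int_{t_1}^{t_2}\phi_t\,dt$, where $\phi_t=e^{-i\nu t}u_t$. The substitution $r=\rho(t)$ gives
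\[
\Phi(X^\lambda)=\int_{\Lambda(t_1)}^{\Lambda(t_2)}e^{i\nu\lambda s_t}\phi_t\,(1-\lambda w_t)\,dt
+\lambda\int_{t_1}^{t_2}e^{-i\nu t}\,\nabla f\cdot Z_t\,dt+o(\lambda)
\]
in every $L^p$. Hence
\begin{equation}
\dot\Phi=\big[s_t\phi_t\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}(i\nu s_t-w_t)\phi_t\,dt
+\int_{t_1}^{t_2}e^{-i\nu t}\,\nabla f\cdot Z_t\,dt .
\label{dPhi}
\end{equation}
This expression and $h$ are linear in $w$. By truncating $w$, Eq.~(\ref{FR2}) for $\mathrm{Re}\,\Phi$ and $\mathrm{Im}\,\Phi$ extends to all real rates with $|w_t|\le\max(1,|u_t|)$.

\begin{lemma}
If all moments of $X_t$ are bounded uniformly in $t\ge-T$, then $K\le C(1+T)^2$, where $C$ depends only on these bounds and on $B,\Gamma,F,g,f$. For deterministic initial data, $K$ is finite for Eq.~(\ref{CR}) for all $\epsilon,D>0$ and all $a$. For Eq.~(\ref{ND}), $K\le C(1+T)^2$ for all $A$ and $D>0$, where $C$ depends on a bound for the history but not on $T$.
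\end{lemma}

\emph{Proof.} The $L^p$ norms of $w$, $\dot\Delta$, $\mu$ and $g$ are bounded, and those of $\Delta$ are at most $CT$. Since $e^{Bt}$ decays exponentially, Eqs.~(\ref{Z}) and (\ref{parts}) give $\|Z_t\|_p\le C(1+T)$. H\"older's inequality proves the first claim. It remains to bound the moments in the two models. The bounds on suprema over finite intervals then follow from the integral form of the equations.

For Eq.~(\ref{ND}) and even $p$, It\^o's formula and Young's inequality give
\[
\frac{d}{dt}\av{x_t^p}\le C-2\av{x_t^p}+\av{x_{t-T}^p},
\]
with $C$ depending only on $p,A,D$. Thus $\av{x_t^p}$ never exceeds the larger of $C$ and its maximum over the history.

For Eq.~(\ref{CR}), let $\psi(y)=y/\sqrt{1+y^2}$ and
\[
E=\tfrac{\epsilon}{2}(x+a)^2+\tfrac12y^2+\epsilon x\psi(y)+C ,
\]
with $C$ so large that $E$ is comparable to $1+x^2+y^2$. The generator $\mathcal L$ satisfies
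\[
\mathcal LE=(x+a+\psi)(x-x^3/3)-y\psi+\epsilon x(x+a)\psi'+D(1+\epsilon x\psi'')
\le C-\tfrac14x^4-|y|\le C-c\sqrt E .
\]
Also $(\partial_yE)^2\le CE$. For small $\kappa>0$, the function $V=e^{\kappa\sqrt E}$ therefore obeys $\mathcal LV\le C-cV$. So $\av V$ stays bounded, and with it all moments. $\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditional averages, spectra and correlation times}

For a given history, $\av{u_t}$ and $\sigma^2(t)=\mathrm{Var}\,u_t$ are the conditional average and variance studied in Ref.~\cite{CMPV}. The mean periodogram of a record of length $L$ is
\[
S_L(\omega)=\frac1L\av{\Big|\int_0^Le^{-i\omega t}u_t\,dt\Big|^2}.
\]

\begin{result}
For an autonomous system of stiffness $K$ and all $t,L,\omega>0$,
\begin{align}
\Big|\frac{d\av{u_t}}{dt}\Big|&\le\sigma(t)\sqrt{\frac Kt}+\frac{\sqrt K}{t}\qquad(u\ \text{real}),
\label{cond}\\
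\sqrt{S_L(\omega)}&\le\big(1+L^{-1/2}\big)\,q+\sqrt q,\qquad q=\frac{2\sqrt K}{\omega}.
\label{spec}
\end{align}
The leading term $q^2=4K/\omega^2$ of the bound on $S_L$ is attained asymptotically, for every value of the delay.
\end{result}

\emph{Proof.} For Eq.~(\ref{cond}) take $w=1$, so that $\Lambda(t)=t/(1-\lambda)$, and $G=f(X_t)$. The derivative of $\av{G(X^\lambda)}$ is $t\,d\av{u_t}/dt+\av{\nabla f\cdot Z_t}$, and $N\le Kt$. Equations~(\ref{FR}) and (\ref{K}) give the claim for bounded $f$. For general $f$, use $R\tanh(f/R)$ and dominated convergence in It\^o's formula.

For Eq.~(\ref{spec}) we let the signal drive its own clock. Take $\nu=\omega$, $\Phi=\int_0^L\phi_t\,dt$ and the complex rate $w_t=\phi_t^*$. Then $s_L=\Phi^*$, the product $w_t\phi_t$ is real, and $\mathrm{Re}\int_0^Ls_t\phi_t\,dt=|\Phi|^2/2$. Equation~(\ref{dPhi}) becomes
\begin{equation}
\mathrm{Im}\,\dot\Phi=\frac\omega2|\Phi|^2+\mathrm{Im}(\Phi^*\phi_L)
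+\mathrm{Im}\int_0^Le^{-i\omega t}\,\nabla f\cdot Z_t\,dt .
\label{key}
\end{equation}
The left side is the derivative of $\mathrm{Im}\,\Phi$ along the rate $\mathrm{Re}\,w$, plus the derivative of $\mathrm{Re}\,\Phi$ along the rate $\mathrm{Im}\,w$. The corresponding forces are $\mathrm{Re}\,h$ and $\mathrm{Im}\,h$. Applying Eq.~(\ref{FR2}) to both terms and using the Cauchy--Schwarz inequality gives
\[
|\langle\mathrm{Im}\,\dot\Phi\rangle|\le\sqrt{KL\av{|\Phi|^2}} .
\]
The last two terms of Eq.~(\ref{key}) have means of modulus at most $\sqrt{K\av{|\Phi|^2}}$ and $L\sqrt K$. Dividing by $\omega L/2$, we find $S_L\le q(1+L^{-1/2})\sqrt{S_L}+q$, which implies Eq.~(\ref{spec}).

To prove optimality, take a phase oscillator with linear delayed feedback, as in Ref.~\cite{GRP}:
\[
d\theta_t=\big[\omega(1+kT)-k(\theta_t-\theta_{t-T})\big]dt+\sqrt{2D}\,dW_t,\qquad u=e^{i\theta},
\]
with $k>0$ and history $\theta_t=\omega t$. Its solution is $\theta_t=\omega t+\sqrt{2D}\,U_t$, where $U_t=\int_0^tR(t-v)\,dW_v$ and $R$ is the fundamental solution. The characteristic equation $z+k=ke^{-zT}$ has only the simple root $z=0$ in the half-plane $\mathrm{Re}\,z\ge0$. Hence $R(t)\to(1+kT)^{-1}$ exponentially fast, and
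\[
\av{(U_t-U_v)^2}=\frac{|t-v|}{(1+kT)^2}+O(1)
\]
uniformly in $t,v\ge0$. Since $U$ is Gaussian, as $D\to0$,
\[
\liminf_{L\to\infty}S_L(\omega)=\big[1+O(D)\big]\,\frac{2(1+kT)^2}{D}.
\]
Now choose $B=-k$, $F$ constant and $\Gamma g(\theta)=k\theta$. Equations~(\ref{Z})--(\ref{parts}) give $h_t=-kZ_{t-T}/\sqrt{2D}$ and $k\|Z_t\|_2\le\omega(1+kT)+O(\sqrt D)$, uniformly in $t$ and in $|w|\le1$. Thus $q^2\le[1+o(1)]\,2(1+kT)^2/D$, and Eq.~(\ref{spec}) becomes an equality to leading order. $\square$

The example also shows that the growth of $K$ as $T^2$ does occur at weak noise.

For a real stationary signal, $S_L$ is the Fej\'er mean of the spectral measure and converges weakly to it. By Eq.~(\ref{spec}), this measure has no lines at $\omega\ne0$, and its density there satisfies $S\le(q+\sqrt q)^2$. Let $C_>(\tau)$ be the part of the normalized correlation function carried by frequencies $|\omega|\ge\omega_0$. Parseval's identity and $\int S\,d\omega\le2\pi\,\mathrm{Var}\,u$ give
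\begin{equation}
\int_0^\infty C_>(\tau)^2d\tau\le\frac{(q_0+\sqrt{q_0})^2}{2\,\mathrm{Var}\,u},\qquad q_0=\frac{2\sqrt K}{\omega_0}.
\label{tauc}
\end{equation}
The oscillatory part of $\tau_c$ is thus at most of order $K$. For ND it grows at most quadratically with the delay.

We now turn to forced systems. Fix a band $0<\omega_0<\omega_1$ and constants $M,c_0>0$, and let a bar denote the average over one period. We call a real signal \emph{forced} if $u_t=m(t)+\xi_t$, where $m$ is deterministic with period $2\pi/\omega$ for some $\omega\in[\omega_0,\omega_1]$, and
\begin{equation}
|m|\le M,\qquad \big|\overline{me^{-i\omega t}}\big|\ge c_0,\qquad
\av{\Big|\int_Ie^{-i\nu t}\xi_t\,dt\Big|^4}\le M^4|I|^2 .
\label{forced}
\end{equation}
The last condition is required for all $\nu$ and all intervals $I\subset[0,\infty)$ of length at least one.

\begin{result}
For all $A\ne0$, $D>0$, $\omega\in[\omega_0,\omega_1]$ and any starting point, the solution of Eq.~(\ref{SR}) is forced, with $M$ independent of $\omega$. Its first harmonic $c_1=\overline{me^{-i\omega t}}$ satisfies
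\begin{equation}
|c_1|\ge\frac{|A|\,\omega}{4(\omega+Q)^2},\qquad Q=\sqrt{22+9A^2+18D}.
\label{floor}
\end{equation}
\end{result}

\emph{Proof.} It\^o's formula bounds all moments uniformly in $t$ and $\omega$. The Krylov--Bogoliubov argument for the period map then gives a periodic state, whose mean we take as $m(t)$. Its density $p$ is smooth and positive. Because of the quartic confinement it decays faster than any exponential, so boundary terms vanish below.

Let $J=(x-x^3-A\cos\omega t)p-D\partial_xp$ be the probability current. The integrals $\int J(x-x^3)\,dx$ and $\int J\,\partial_x\ln p\,dx$ are time derivatives of periodic functions, and $\int J\,dx=\dot m$. This gives the usual balance between dissipation and work~\cite{Seifert}:
\[
\mathcal P\equiv\overline{\int\frac{J^2}{p}\,dx}=-A\,\overline{\dot m\cos\omega t}\le|A|\,\omega|c_1| .
\]
For a polynomial $\varphi$ we have $d\av\varphi/dt=\int\varphi'J\,dx$. By the Cauchy--Schwarz inequality, the first harmonic of $\av\varphi$ has modulus at most $(\mathcal P\,\overline{\av{\varphi'^2}})^{1/2}/\omega$.

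Next, periodicity of $\av{x^2}$ gives
\[
\overline{\av{x^4}}=\overline{\av{x^2-Ax\cos\omega t}}+D\le\tfrac12\overline{\av{x^4}}+\tfrac98+\tfrac12A^2+D ,
\]
so that $\overline{\av{(1-3x^2)^2}}\le Q^2$. Take the first harmonic of $\dot m=\av{x-x^3}-A\cos\omega t$, and use the preceding bound with $\varphi=x$ and $\varphi=x-x^3$. We obtain
\[
|A|/2\le(1+Q/\omega)\sqrt{\mathcal P}\le(1+Q/\omega)\sqrt{|A|\omega|c_1|},
\]
which is Eq.~(\ref{floor}).

For the fluctuations we use reflection coupling~\cite{Eberle}. Drive two solutions by opposite noises until they meet, and by the same noise afterwards. The forcing cancels, and their distance satisfies $dr\le(r-r^3/4)\,dt+2\sqrt{2D}\,dW$ until it vanishes. Define $\Theta$ by $\Theta(0)=0$ and
\[
\Theta'(r)=\frac1{4D}\int_{r^2/2}^\infty\exp\frac{(r^2/2-2)^2-(z-2)^2}{16D}\,dz .
\]
Then $4D\Theta''+(r-r^3/4)\Theta'=-r$ and $0<\Theta'\le\chi\equiv\sqrt{\pi/D}\,e^{1/(4D)}$. It\^o's formula bounds the expected time integral of the distance by $\chi$ times its initial value. Therefore
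\begin{equation}
\int_v^\infty\big|\av{x_t\,|\,x_v=x}-\av{x_t\,|\,x_v=x'}\big|\,dt\le\chi|x-x'| .
\label{chi}
\end{equation}

Let $I=[t_1,t_2]$. The conditional mean of $\int_Ie^{-i\nu t}x_t\,dt$, given the path up to a time $v\in I$, is a martingale in $v$. By Eq.~(\ref{chi}), its It\^o integrand is bounded by $\sqrt{2D}\chi$. Again by Eq.~(\ref{chi}), its initial value differs from $\int_Ie^{-i\nu t}m\,dt$ by at most $\chi(|x_{t_1}|+C)$. The Burkholder inequality now gives the last condition in Eq.~(\ref{forced}). $\square$

By Eq.~(\ref{chi}), the covariance of $x_t$ and $x_{t+\tau}$ is integrable in $\tau$. In SR, then, $C(\tau)$ is a nonconstant periodic function plus an integrable one. Hence $\tau_c=\infty$, and $S_L(\omega)$ grows like $|c_1|^2L$, in contrast with Eq.~(\ref{spec}). This holds at every noise intensity, resonant or not.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
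\section{Statistics of phases in a single record}

The periodogram of a forced signal overtakes the bound (\ref{spec}) only when $L$ is of order $K$. A much shorter record suffices if we ask instead whether the phase at its end can be predicted from its earlier part.

Let $L=5\ell$ with $\ell\ge1$, and consider the windows $I_1=[0,\ell]$, $I_2=[2\ell,3\ell]$ and $I_3=[4\ell,5\ell]$. For a real signal define
\[
\Phi_j(\nu)=\frac1\ell\int_{I_j}e^{-i\nu t}u_t\,dt .
\]
Let $\hat\nu$ be the smallest maximizer of $|\Phi_1|$ on the grid of frequencies $\omega_0+k\pi/\ell$, $k=0,1,\dots$, not exceeding $\omega_1+\pi/\ell$. With all $\Phi_j$ evaluated at $\hat\nu$, and $\arg0=0$, put
\[
Y=\Phi_3\,\exp\big[i(\arg\Phi_1-2\arg\Phi_2)\big].
\]
The argument of $Y$ is the error made by extrapolating the phase linearly from the first two windows to the third. Choose $1\le\beta\le\sqrt\ell$, and \emph{declare the signal forced} if
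\begin{equation}
|Y|\ge c_0/2\qquad\text{and}\qquad|\arg Y|\le\delta\equiv\beta/\sqrt\ell .
\label{test}
\end{equation}
The rule uses only the band, the amplitude threshold $c_0$ and the tolerance $\beta$.

\begin{result}
A forced signal fails the test (\ref{test}) with probability at most $C(\beta^{-4}+\ell^{-1})$, where $C$ depends only on $M,c_0,\omega_0,\omega_1$. A signal from an autonomous system of stiffness $K$ passes it with probability at most
\begin{equation}
\frac{\beta}{\sqrt\ell}+\Big(3\beta+\frac{36}{c_0}\Big)\frac{\sqrt K}{\omega_0\,\ell}.
\label{false}
\end{equation}
\end{result}

\emph{Proof.} Consider first a forced signal. By enlarging $C$ we may assume that $\ell$ is large. Split $\Phi_j=m_j+\xi_j$ according to $u=m+\xi$, so that $\av{|\xi_j(\nu)|^4}\le M^4/\ell^2$.

Some grid point $\nu_*$ lies within $\pi/(2\ell)$ of $\omega$. The function $me^{-i\omega t}$ is its mean plus a function with a bounded primitive. An integration by parts gives
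\[
|m_1(\nu_*)|\ge c_0\frac{\sin(\pi/4)}{\pi/4}-\frac C\ell\ge0.8\,c_0 .
\]
The grid has at most $C\ell$ points. Outside an event of probability $C/\ell$, we therefore have $|\xi_1|\le0.1\,c_0$ on the whole grid. In that case $\hat\nu$ belongs to the deterministic set $\Omega$ of grid points at which $|m_1|\ge0.6\,c_0$.

The grid exponentials are orthogonal on $[0,2\ell]$, so Bessel's inequality gives $\sum_\nu|m_1(\nu)|^2\le2M^2$. Thus $\Omega$ has at most $C$ elements. Outside a further event of probability $C\beta^{-4}$, we have $|\xi_j(\nu)|\le c_0\delta/40$ for all $\nu\in\Omega$ and $j=1,2,3$.

Let $P$ be the multiple of the period closest to $2\ell$. Periodicity gives $m_j(\nu)=e^{-i\nu P(j-1)}m_1(\nu)+O(1/\ell)$, uniformly in $\nu$. Since $\delta\ge\ell^{-1/2}$, outside the two exceptional events we have
\[
\Phi_j(\hat\nu)=e^{-i\hat\nu P(j-1)}\,m_1(\hat\nu)\,(1+e_j),\qquad|e_j|\le\delta/8 .
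\]
The phases of the first two factors cancel in $Y$. Hence $|\arg Y|\le4\arcsin(\delta/8)\le\delta$ and $|Y|\ge\frac78\cdot0.6\,c_0>c_0/2$, and the test is passed.

Consider now an autonomous system. We advance its clock between the last two windows, taking $w=1/\ell$ on $[3\ell,4\ell]$ and $w=0$ elsewhere. This leaves $\hat\nu$, $\Phi_1$ and $\Phi_2$ unchanged. The rate $\ell w$ is allowed in Eq.~(\ref{K}), and $h$ vanishes before $3\ell$, so $N\le2K/\ell$. On $I_3$ we have $s=1$ and $w=0$. Equation~(\ref{dPhi}), which holds at each of the finitely many grid points, gives
\[
\dot Y=i\hat\nu Y+e,\qquad\av{|e|}\le3\sqrt K/\ell .
\]
To first order, the perturbation rotates $Y$.

Since $\delta\le1$, there is a smooth $2\pi$-periodic sawtooth $\psi$ with
\[
\psi'=1\ \text{on}\ [-\delta,\delta],\qquad-\delta\le\psi'\le1,\qquad|\psi|\le2\delta .
\]
Choose also a smooth cutoff $\zeta$ that vanishes near $0$, equals $1$ beyond $c_0/2$, and has $0\le\zeta'\le4/c_0$. The function $\Psi(Y)=\zeta(|Y|)\,\psi(\arg Y)$ satisfies $|\nabla\Psi|\le12/c_0$. For $G=\Psi(Y)/\hat\nu$ we have $|G|\le2\delta/\omega_0$ and
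\[
\dot G=\zeta(|Y|)\,\psi'(\arg Y)+\frac{\nabla\Psi\cdot e}{\hat\nu}
\ge\mathbf 1_{\rm pass}-\delta-\frac{12|e|}{c_0\omega_0}.
\]
Taking the mean and using Eq.~(\ref{FR2}),
\[
\mathrm{Prob}({\rm pass})\le\delta+\frac{2\delta}{\omega_0}\sqrt{\frac{2K}{\ell}}+\frac{36\sqrt K}{c_0\omega_0\ell},
\]
which implies Eq.~(\ref{false}). $\square$

No other treatment of the data, whether through histograms, correlation functions or likelihoods, does better by more than a constant factor. To state this, fix $A\neq0$, $D>0$ and a starting point. By Result~2 we can choose $M$ and $c_0$ so that the solution of Eq.~(\ref{SR}) is forced for every $\omega$ in the band. Fix an error level $0<\alpha<1/2$. Let $L_*(K)$ be the infimum of the lengths for which some test errs with probability at most $\alpha$ on every forced signal and on every real autonomous signal of stiffness at most $K$.

\begin{result}
There are constants $C_1,C_2>0$, independent of $K$, such that $C_1\sqrt K\le L_*(K)\le C_2\sqrt K$ for all sufficiently large $K$. The lower bound holds even if the forced signal is known to be the solution of Eq.~(\ref{SR}) with given parameters.
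\end{result}

\emph{Proof.} For the upper bound, choose $\beta$ in Result~3 so that $C\beta^{-4}\le\alpha/2$. Since $K\ge1$, both error probabilities are below $\alpha$ once $\ell$ is a large enough multiple of $\sqrt K$.

For the lower bound, replace the external force by a noisy internal clock:
\begin{equation}
dx=(x-x^3-A\cos\theta)\,dt+\sqrt{2D}\,dW_1,\qquad d\theta=\omega\,dt+\sqrt{2\gamma}\,dW_2 ,
\label{mimic}
\end{equation}
with $\theta_0=0$, $0<\gamma\le1$ and $u=x$. This has the form (\ref{gen}) with $B=-\mathrm{Id}$, $g=0$ and $\Gamma=\mathrm{diag}(\sqrt{2D},\sqrt{2\gamma})$. The moments of $x$, of the drift $b$ and of its derivative $b'$ are bounded uniformly in $t$ and $\gamma$. By Eq.~(\ref{Z}), so are those of $Z$. Since $h=-\Gamma^{-1}(b'+\mathrm{Id})Z$, the stiffness is at most $C_0/\gamma$, with $C_0$ independent of $\gamma$. For $K\ge C_0$ we take $\gamma=C_0/K$.

The component $x$ in Eq.~(\ref{mimic}) solves Eq.~(\ref{SR}) with the drift $A(\cos\omega t-\cos\theta_t)/\sqrt{2D}$ added to the noise. By Eq.~(\ref{ent}), the relative entropy between the two observed records is at most
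\[
\frac{A^2}{4D}\int_0^L\av{(\theta_t-\omega t)^2}dt=\frac{A^2\gamma L^2}{4D}.
\]
By Pinsker's inequality, their total variation distance is at most $|A|L\sqrt{\gamma/(8D)}$. A test with both errors at most $\alpha$ requires this distance to be at least $1-2\alpha$. Therefore
\[
L\ge\frac{1-2\alpha}{|A|}\sqrt{\frac{8DK}{C_0}} .\qquad\square
\]

The clock in Eq.~(\ref{mimic}) has correlation function $e^{-\gamma\tau}\cos\omega\tau$, so its damping becomes appreciable at lags of order $K$. Over a record of length $L_*$, its envelope loses only a fraction of order $K^{-1/2}$. The test succeeds so early because the phase of a forced signal can be measured to within $L^{-1/2}$, whereas an autonomous phase wanders by at least $(L/K)^{1/2}$. These two scales cross at $L\sim\sqrt K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Discussion}

The contrast between persistent and damped oscillations, observed numerically in Ref.~\cite{CMPV}, holds in the three models at every noise intensity and every nonzero forcing amplitude. Equations~(\ref{cond}), (\ref{spec}), (\ref{tauc}) and (\ref{floor}) make it quantitative. To our knowledge, Eq.~(\ref{spec}) is the first sharp bound on spectral peaks that allows degenerate noise, delay and finite nonstationary records. Moreover, one need not wait for the damping: a single record of length of order $\sqrt K$ is necessary and sufficient. The square-root law of the Gaussian random walk~\cite{NM} thus holds uniformly over nonlinear systems with unobserved variables and unknown period. For ND and a fixed frequency band, a record spanning a fixed number of delays is enough, however long the delay.

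The results have limits. The stiffness is an upper estimate of the coherence time, and we expect it to be far from tight for Eq.~(\ref{CR}) at small $\epsilon$. It is not an entropy production, and where the bound of Ref.~\cite{Dechant} applies, that bound may be smaller. The constants $C_1$ and $C_2$ do not match. We have assumed additive noise and a continuous record. The lower bound applies also to data consisting of spike times alone, but we have not proved the upper bound for such data.

The question matters for the Dansgaard--Oeschger events, whose apparent pacing near $1500$ years has been attributed both to external forcing and to internal ocean dynamics, and has also been disputed~\cite{CMPV,DAS}. Equation~(\ref{false}) bounds the probability of a false detection of forcing for every internal model of the form (\ref{gen}), without any assumed law for the waiting times. It also says what a positive answer would mean. A record of length $L$ that passes the test is evidence against all such models with stiffness below a constant times $L^2$. By Result~4, no analysis of that record can exclude all internal models that are much stiffer.

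\end{document}
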